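# Hilbert length spectra with finitely many markings, and with none

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Cooper–Delp proved that the marked Hilbert length spectrum determines a closed strictly convex projective orbifold up to duality. We show that $2m+1$ lengths suffice, where $m$ is the dimension of the deformation space. For surfaces we then remove the marking. Only finitely many closed orientable convex projective surfaces, over all genera, have a given unmarked length spectrum. Outside a closed set of measure zero, the unmarked spectrum determines the surface up to duality. These results also hold for Hitchin representations into $\mathrm{PGL}_d(\mathbb R)$, for every $d\ge3$.

## 1. Introduction

Fix $d\ge 3$. If $A\in \mathrm{PGL}_d(\mathbb R)$ has eigenvalue moduli $\lambda_1\ge\dots\ge\lambda_d$, its *Hilbert length* is $\ell(A)=\log(\lambda_1/\lambda_d)$. When $A$ preserves a properly convex domain, this is its translation length in the Hilbert metric [CLT]. For a representation $\rho$, write $\ell_\rho(\gamma)=\ell(\rho(\gamma))$, and let $\rho^*(\gamma)=\rho(\gamma^{-1})^t$ be the dual. Then $\ell_{\rho^*}=\ell_\rho$. Representations are considered up to conjugacy, and projective structures are identified with their holonomies.

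Throughout, $S$ and $S'$ are closed orientable surfaces of genera $g,g'\ge2$. We write $\mathrm{Hit}_d(S)$ for the Hitchin component. For $d=3$ it is the space of convex projective structures on $S$ [CG].

Let $\mathcal P(S)$ be the set of free homotopy classes of primitive unoriented closed curves. The *unmarked spectrum* of $\rho\in\mathrm{Hit}_d(S)$ is the multiset $\{\ell_\rho(\gamma):\gamma\in\mathcal P(S)\}$. We call $\rho\in\mathrm{Hit}_d(S)$ and $\sigma\in\mathrm{Hit}_d(S')$ *isospectral* if their unmarked spectra agree. We call them *equivalent* if the image of $\sigma$ is conjugate to that of $\rho$ or of $\rho^*$.

### Previous results

*Marked spectra.* Cooper and Delp [CD], completing work of Kim [Ki], proved that two strictly convex structures on a closed orbifold with $\ell_\rho=\ell_\sigma$ are equal or dual. The same holds for Hitchin representations, by Dai–Martone [DM].

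In genus at least three, it suffices to compare nonseparating simple curves. This is due to Bridgeman–Canary–Labourie [BCL] for $d=3$ and to Wang [Wa] for all $d$. Wang also shows that some finite set of curves suffices, by a Noetherian argument that gives no bound on their number. Finite determination by traces and by Jordan projections appears in [BCL] and [Gh].

*Unmarked spectra.* For closed hyperbolic surfaces, McKean [Mc] proved that isospectral families are finite. Wolpert [Wo] proved that a generic surface is determined by its spectrum, and Vignéras [Vi] showed that exceptions exist. Battista, Le Quellec and Souto [BLS] recently proved versions of Wolpert's theorem for quasi-Fuchsian groups and for the simple length spectrum. I know of no previous analogue of McKean's or Wolpert's theorem for convex projective surfaces, or for Hitchin components with $d\geq3$.

### New results

For a closed orbifold $Q$ of dimension $d-1$, let $C(Q)$ be the set of marked properly convex structures on $Q$ whose domain is irreducible and is not a symmetric space of higher rank. This set contains all strictly convex structures.

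**Theorem A.** *Let $\mathcal C$ be $C(Q)$ or $\mathrm{Hit}_d(S)$, and let $m$ be the dimension of its Zariski closure in the character variety. There are elements $\gamma_1,\dots,\gamma_{2m+1}$ of the fundamental group such that, for all $\rho,\sigma\in\mathcal C$,*
$$\ell_\rho(\gamma_i)=\ell_\sigma(\gamma_i)\ \text{ for } 1\le i\le 2m+1\quad\Longleftrightarrow\quad \sigma\in\{\rho,\rho^*\}.$$

In the strictly convex case [Be2] and in the Hitchin case, $\mathcal C$ is semialgebraic. Then $m=\dim\mathcal C$, and fewer than $m$ lengths cannot suffice. For convex projective surfaces, Theorem A uses $32g-31$ curves.

The main results concern the unmarked spectrum.

**Theorem B.** *Let $\rho\in\mathrm{Hit}_d(S)$. The Hitchin representations into $\mathrm{PGL}_d(\mathbb R)$, of surfaces of all genera, that are isospectral to $\rho$ form finitely many equivalence classes. The number of classes is bounded as $\rho$ ranges over a compact set.*

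**Theorem C.** *For every $d\ge3$ and $g\ge2$ there is a closed set $\mathcal E\subset\mathrm{Hit}_d(S)$, locally contained in a semialgebraic set of positive codimension, with the following property. If $\rho\notin\mathcal E$, and $\sigma\in\mathrm{Hit}_d(S')$ is isospectral to $\rho$, with $S'$ of any genus, then $\sigma$ is equivalent to $\rho$.*

Thus, on an open dense set of full measure, the Cooper–Delp theorem for surfaces holds with no marking and no knowledge of the genus. Vignéras's examples show that $\mathcal E$ cannot be omitted in general. We do not prove unmarked results for manifolds of higher dimension.

The classical proofs of McKean and Wolpert use the Selberg trace formula to fix the genus and Mumford's criterion to obtain compactness. Neither applies here. In §4 we bound the genus using the order of vanishing at zero of a Fredholm determinant. In §5 we replace compactness by a bound on intersection numbers. In §6 a mod 2 degree argument carries an open isospectral family to the Fuchsian locus, where it can be identified.

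## 2. Proof of Theorem A

We use the eigenvalue ratios of [CD]. For $A,B\in\mathrm{PGL}_d(\mathbb C)$ with eigenvalues $a_i$ and $b_k$, put
$$R(A,B)=\prod_{i\ne j}\prod_{k\ne l}\Big(\frac{a_i}{a_j}-\frac{b_k}{b_l}\Big).$$
This is a regular function, invariant under conjugation in each variable.

Call a representation into $\mathrm{PGL}_d(\mathbb R)$ *admissible* if the Lie algebra of its Zariski closure is conjugate to one of the following:

- $\mathfrak{sl}_d(\mathbb R)$ or $\mathfrak{so}(d-1,1)$;
- $\mathfrak{sp}_d(\mathbb R)$ for $d$ even, or $\mathfrak{so}(k,k+1)$ for $d=2k+1$;
- split $\mathfrak g_2$ for $d=7$, or the irreducible $\mathfrak{sl}_2(\mathbb R)$.

Elements of $C(Q)$ are admissible: they are Zariski dense unless the domain is an ellipsoid [Be1], and then Borel density applies. Hitchin representations are admissible by the theorem of Guichard and Sambarino [Sa].

Each listed algebra is simple, acts absolutely irreducibly, and contains a matrix with $d$ distinct eigenvalues. For fixed $d$, isomorphic members of the list are conjugate.

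Every automorphism of a listed algebra has the form $Y\mapsto PYP^{-1}$ or $Y\mapsto -PY^tP^{-1}$ with $P\in\mathrm{GL}_d(\mathbb R)$. This is classical for $\mathfrak{sl}_d(\mathbb R)$ and $\mathfrak{so}(d-1,1)$. In the other cases the complexified algebra has only inner automorphisms, and real representations that are equivalent over $\mathbb C$ are equivalent over $\mathbb R$.

**Lemma 2.1.** *Let $(\rho_j,\sigma_j)$ be finitely many pairs of admissible representations of a group $\Gamma$, with $\sigma_j\notin\{\rho_j,\rho_j^*\}$. Every finite-index subgroup of $\Gamma$ contains an element $\gamma$ with $R(\rho_j(\gamma),\sigma_j(\gamma))\neq0$ for all $j$.*

*Proof.* First consider one pair $(\rho,\sigma)$. Let $H$ be the Zariski closure of $(\rho,\sigma)(\Gamma)$. Its Lie algebra $\mathfrak h$ projects onto the simple algebras $\mathfrak g_\rho$ and $\mathfrak g_\sigma$ of the two individual closures. So $\mathfrak h$ is either their direct sum or the graph of an isomorphism.

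Suppose it is a graph. After conjugating and possibly dualizing $\sigma$, the isomorphism is the identity. Since $(\rho(\gamma),\sigma(\gamma))$ normalizes $\mathfrak h$, the element $\sigma(\gamma)^{-1}\rho(\gamma)$ centralizes $\mathfrak g_\rho$. Schur's lemma gives $\sigma=\rho$, a contradiction.

Hence $\mathfrak h=\mathfrak g_\rho\oplus\mathfrak g_\sigma$. The identity component $H^\circ$ then contains a pair $(1,B)$ in which $B$ has distinct eigenvalues. So $R$ is not identically zero on $H^\circ$.

Now take the Zariski closure of the product of all the representations. Its identity component is irreducible and maps onto each $H_j^\circ$. The product of the functions $R$ is therefore not identically zero on it. Every finite-index subgroup of $\Gamma$ has a Zariski dense set of images in this component. ∎

*Proof of Theorem A.* Let $\Gamma$ be the fundamental group, and let $\Gamma_0$ be a torsion-free subgroup of finite index, given by Selberg's lemma. For $\rho\in\mathcal C$ and $1\neq\gamma\in\Gamma_0$, the number $e^{\ell_\rho(\gamma)}$ is a ratio of two distinct eigenvalues. For Hitchin representations see (H1) below. For $C(Q)$, cocompactness gives $\ell_\rho(\gamma)>0$, and by Perron–Frobenius the extreme moduli are eigenvalues of the lift preserving the cone over the domain. Thus, for $\gamma\in\Gamma_0$,
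$$\ell_\rho(\gamma)=\ell_\sigma(\gamma)\ \Longrightarrow\ R_\gamma(\rho,\sigma):=R(\rho(\gamma),\sigma(\gamma))=0. \tag{1}$$

Each $R_\gamma$ is a regular function on $V\times V$, where $V$ is the complex character variety. Having chosen $\gamma_1,\dots,\gamma_k\in\Gamma_0$, let
$$B_k=\{(\rho,\sigma)\in\mathcal C^2:\ \sigma\notin\{\rho,\rho^*\},\ R_{\gamma_i}(\rho,\sigma)=0\text{ for }i\le k\}.$$
Let $\overline{B_k}$ be the Zariski closure of its image in $V\times V$. Choose a point of $B_k$ in each irreducible component. Lemma 2.1 gives $\gamma_{k+1}\in\Gamma_0$ with $R_{\gamma_{k+1}}\neq0$ at all these points. So $\dim\overline{B_{k+1}}<\dim\overline{B_k}$ unless $B_k$ is empty.

Since $\dim\overline{B_0}\le2m$, the set $B_{2m+1}$ is empty. Together with (1), this proves the theorem. ∎

A similar dimension count is used for parameter identification by Sontag [So].

## 3. Background on Hitchin representations

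From now on $\Gamma=\pi_1S$, $X=\mathrm{Hit}_d(S)$ and $X'=\mathrm{Hit}_d(S')$. Mapping classes may reverse orientation. We use the following known facts.

**(H1)** [Hi, La] The space $X$ is a connected real analytic manifold of dimension $m=(d^2-1)(2g-2)$. Its elements are faithful, absolutely irreducible, and lift to $\mathrm{SL}_d(\mathbb R)$. The image of each $\gamma\neq1$ has $d$ distinct real eigenvalues of the same sign.

After a continuous choice of lifts, finitely many traces embed $X$ in a Euclidean space as a semialgebraic analytic submanifold, which is closed by [RS]. The functions $\rho\mapsto e^{\ell_\rho(\gamma)}$ are Nash, that is, analytic and semialgebraic.

**(H2)** [La, GGKW] Each $\rho\in X$ has continuous equivariant maps $\xi$ and $\xi^*$ from $\partial\Gamma$ to the lines and hyperplanes of $\mathbb R^d$, with $\xi(x)\not\subset\xi^*(y)$ for $x\ne y$. If $\gamma_n\to x$ and $\gamma_n^{-1}\to y$, every limit of $\rho(\gamma_n)/\|\rho(\gamma_n)\|$ has image $\xi(x)$ and kernel $\xi^*(y)$. For $\rho$ in a compact set, $\ell_\rho$ is bounded below by a fixed positive multiple of a hyperbolic length function.

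**(H3)** [Sa, Hi] The Zariski closure of $\rho(\Gamma)$ is a connected absolutely simple algebraic group. Either it is $\mathrm{PGL}_d$ and $\rho\ne\rho^*$, or it has smaller dimension and $\rho=\rho^*$. The self-dual representations form a closed submanifold of codimension at least $10g-10$.

**(H4)** [PS] The exponential growth rate of the Hilbert length spectrum is at most $1/(d-1)$, with equality exactly when $\rho$ is Fuchsian.

The numbers $\tau(\gamma)=\log(\lambda_1/\lambda_2)(\rho(\gamma))$ are the periods of a Hölder reparametrization of the geodesic flow, of entropy $1$. The zeta function of this flow has a simple pole at $1$ [PP]. Hence, summing over oriented primitive classes,
$$\sum_\gamma\sum_{k\ge1}\frac1k e^{-(1+s)k\tau(\gamma)}=\log\frac1s+O(1)\qquad(s\downarrow0).$$

**(H5)** [MZ; BIPP, §4] The function $\ell_\rho$ is intersection with a geodesic current. Consequently, on the universal cover $\mathbb H^2$ of an auxiliary hyperbolic metric, there is a $\Gamma$-invariant pseudodistance $\delta$ that is additive along geodesics. It satisfies $\delta(x,\gamma x)\ge\ell_\rho(\gamma)$, with equality when $x$ lies on the axis of $\gamma$.

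**(H6)** [BCL, Theorems 1.1 and 1.6] If $g\ge3$, then $\rho$ is determined by the spectral radii of the oriented nonseparating simple curves. For every $g\geq2$, if two elements have distinct disjoint axes, then any $d$ of their $2d$ eigenlines are independent.

We also need a theorem of Prasad and Rapinchuk [PR, Theorem 1]. If finitely generated Zariski dense subgroups of two connected absolutely almost simple real algebraic groups are weakly commensurable, then the groups have the same Killing–Cartan type, or have types $B_n$ and $C_n$. Weak commensurability means that each semisimple element of infinite order in either subgroup shares a value $\neq1$ of characters of maximal tori with such an element of the other.

The images of isospectral representations are weakly commensurable, through the characters $\lambda_1/\lambda_d$. Their closures therefore have equal dimension. By (H3),
$$\rho,\sigma\text{ isospectral}\ \Longrightarrow\ (\rho=\rho^*\iff\sigma=\sigma^*). \tag{2}$$

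## 4. The spectrum bounds the genus

**Proposition 4.1.** *If $K\subset X$ is compact, there is $g_0$ such that $g'\le g_0$ whenever some $\sigma\in\mathrm{Hit}_d(S')$ is isospectral to some $\rho\in K$.*

Consider $\zeta_\rho(s)=\prod_\gamma(1-e^{-s\ell_\rho(\gamma)})$, the product being over oriented primitive classes. It converges for large $\operatorname{Re}s$ and depends only on the unmarked spectrum. For negatively curved Riemannian surfaces the analogous function vanishes to order $2g-2$ at $0$ [DZ]. We prove a one-sided, approximate version of this for $\zeta_\rho$.

### 4.1. A coding with boundedly many errors

We use a variant of the codings of Bowen–Series and Adler–Flatto [BS, AF]. It is arranged so that the number of miscounted geodesics is bounded independently of $g$.

A chain of four simple curves cuts a genus two surface into a $12$-gon. Make this polygon regular, hyperbolic and right-angled. The four curves become geodesics, and they form a basis of homology. Identify $S$ with the cyclic cover of degree $g-1$ obtained by sending each of them to $1\in\mathbb Z/(g-1)$. Each of the four curves has connected preimage in $S$.

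Call their lifts to $\mathbb H^2$ *walls*, and call the complementary $12$-gons *chambers*. This tiling is independent of $g$, and there are four $\Gamma$-orbits of walls.

Each side of a chamber $C$ determines an open arc of $\partial\mathbb H^2$, lying beyond the wall through that side. Arcs of adjacent sides overlap, and arcs of nonadjacent sides have disjoint closures. The $24$ endpoints cut the circle into $24$ closed intervals, the *intervals of $C$*. A *state* is a pair $(C,I)$, where $I$ is an interval of $C$.

The interior of $I$ lies beyond one side of $C$ or beyond two adjacent sides. In the second case select the later of the two in counterclockwise order. Let $C'$ be the chamber across the selected side.

The endpoints of $I$ belong to the selected wall or to its two neighbours. Because the angles are right, all three are walls of $C'$. So $I$ is a union of intervals $I'$ of $C'$. Draw an arrow $(C,I)\to(C',I')$ for each of them.

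Along a directed path the intervals are nested, so no wall is crossed twice. The chambers therefore form a geodesic in the dual graph of the tiling, which is quasi-isometric to $\mathbb H^2$. Along an infinite forward path, the arcs beyond the crossed walls have diameters tending to zero. Hence the path converges to the unique point common to its intervals. Every point of $I$ is the endpoint of a forward path from $(C,I)$.

Every state also has a predecessor. Choose a side of $C$ such that the interior of $I$ lies beyond neither it nor its two neighbours. The chamber across that side has an interval that contains $I$ and lies beyond that side only.

The group $\Gamma$ acts freely on states. Let $\mathcal G$ be the finite quotient graph. Choose a lift $\tilde v$ of each vertex $v$. An edge $e:v\to v'$ lifts to $\tilde v\to\gamma_e\tilde v'$ for a unique $\gamma_e\in\Gamma$. For a path $p=e_1\cdots e_n$, put $\gamma_p=\gamma_{e_1}\cdots\gamma_{e_n}$ and $|p|=n$. A cycle $p$ thus determines a nontrivial conjugacy class. Call the cycle *exceptional* if the axis of $\gamma_p$ is a wall.

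**Lemma 4.2.** *Nonexceptional primitive cycles correspond bijectively to oriented primitive conjugacy classes whose axes are not walls. The number of exceptional primitive cycles is at most an absolute constant $\kappa$.*

*Proof.* Primitive cycles correspond to $\Gamma$-orbits of *periodic paths*, meaning bi-infinite paths of states, up to shift, with nontrivial stabilizer. The stabilizer is generated by a conjugate of $\gamma_p$. A periodic path is determined by any forward tail.

Suppose $x\in\partial\mathbb H^2$ is not an endpoint of a wall. From each chamber there is exactly one forward path to $x$. We claim that any two of these paths share a tail.

It suffices to treat chambers $C,C'$ adjacent across a wall $W$, with $x$ on the side of $C'$. If the path from $C$ first crosses $W$, we are done. Otherwise it crosses the wall $W_1$ that follows $W$ counterclockwise around $C$. Around $C'$, the wall $W$ follows $W_1$ and does not separate $C'$ from $x$. So the path from $C'$ also crosses $W_1$, and the two new chambers are again adjacent across $W$. The path from $C$ converges to $x$, so it eventually crosses $W$. This proves the claim.

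Let $\gamma$ be primitive, with axis not a wall. By discreteness, its attracting point $x$ is not an endpoint of a wall. By the claim, $\gamma$ shifts a tail of any path to $x$ into itself. This gives a periodic path with stabilizer $\langle\gamma\rangle$. By the claim again, it is the only periodic path ending at $x$.

Finally, consider the periodic paths with the same endpoints as a given oriented wall. By the Morse lemma, each passes through one of boundedly many chambers near a fixed point of the wall. The bound depends only on the tiling. From a given chamber there are at most two forward paths to a given point $x$, since the nested intervals all contain a left neighbourhood of $x$, or all contain a right neighbourhood. There are eight orbits of oriented walls, so the result follows. ∎

**Lemma 4.3.** *The adjacency matrix $A$ of $\mathcal G$ satisfies $\dim\ker(1-A)\ge2g-4$.*

*Proof.* The homomorphisms $\chi:\Gamma\to\mathbb R$ vanishing on the four curves form a space of dimension at least $2g-4$. Such a $\chi$ vanishes on the stabilizer of every wall endpoint. So there is a function $u$ on wall endpoints, depending linearly on $\chi$, with $u(\gamma x)=u(x)+\chi(\gamma)$.

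For an interval $I=[x,y]$ oriented counterclockwise, put $f(C,I)=u(y)-u(x)$. This function is $\Gamma$-invariant, and telescoping gives $Af=f$. If $f=0$, then $u$ is constant on the endpoints of the walls of each chamber. Adjacent chambers share a wall, so $u$ is constant and $\chi=0$. ∎

### 4.2. A Fredholm determinant

For $\gamma\neq1$, with $\lambda_i=\lambda_i(\rho(\gamma))$, put
$$\omega(\gamma)=\prod_{i>1}\Big(1-\frac{\lambda_i}{\lambda_1}\Big)^{-1}\prod_{i<d}\Big(1-\frac{\lambda_d}{\lambda_i}\Big)^{-1},\qquad F_\gamma(s)=\exp\Big(-\sum_{k\ge1}\frac{\omega(\gamma^k)}{k}e^{-sk\ell_\rho(\gamma)}\Big).$$
For large $\operatorname{Re}s$, define $D_\rho(s)=\prod_pF_{\gamma_p}(s)$, the product being over primitive cycles of $\mathcal G$.

**Lemma 4.4.** *The function $D_\rho$ extends to an entire function. Its order of vanishing $\nu(\rho)$ at $0$ is locally bounded in $\rho$, and $\nu(\rho)\ge2g-4$.*

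*Proof.* We construct a transfer operator of Ruelle's type. Lift $\rho$ to $\mathrm{SL}_d(\mathbb R)$ and write $M_p=\rho(\gamma_p)$.

*Domains.* Let $I_v^+$ be the set of endpoints of infinite forward paths from $\tilde v$, and let $I_v^-$ be the corresponding set for backward paths. These sets are compact and nonempty. They are disjoint, since a bi-infinite geodesic has distinct endpoints. Put $\Lambda_v^\pm=\xi(I^\pm_v)$. For an edge $e:v\to v'$,
$$M_e\Lambda^+_{v'}\subset\Lambda_v^+,\qquad M_e^{-1}\Lambda_v^-\subset\Lambda^-_{v'}.$$

If paths $p$ end at $v$ and $|p|\to\infty$, then $\gamma_p^{-1}$ accumulates only in $I^-_v$. By (H2), the derivative of $M_p$ on $\mathbb P(\mathbb C^d)$ tends to zero uniformly on $\Lambda_v^+$. Choose $N$ so that its Fubini–Study norm there is less than $1/2$ whenever $|p|=N$. Put $\theta=2^{-1/N}$ and
$$\operatorname{dist}_v(x,y)=\max_p\ \theta^{-|p|}\operatorname{dist}(M_px,M_py),$$
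where $p$ ranges over paths ending at $v$ with $0\le|p|<N$. For $x\in\Lambda^+_{v'}$ and $y$ close to $x$, we then have
$$\operatorname{dist}_v(M_ex,M_ey)\le\theta\operatorname{dist}_{v'}(x,y).$$

For small $\varepsilon$, take the $\varepsilon$-neighbourhood of $\Lambda_v^+$ in $\operatorname{dist}_v$. Let $U_v^+\subset\mathbb P(\mathbb C^d)$ be the union of its finitely many components that meet $\Lambda_v^+$. Construct $U_v^-$ symmetrically. Then
$$M_e\overline{U^+_{v'}}\subset U_v^+,\qquad M_e^{-1}\overline{U_v^-}\subset U^-_{v'}. \tag{3}$$

*Weights.* Let $\psi_v^\pm$ be a real linear form with kernel $\xi^*(y)$ for some $y\in I_v^\mp$. It does not vanish on $\Lambda_v^\pm$. So, for small $\varepsilon$, the set $U_v^\pm$ is bounded in an affine chart. The functions
$$r_e^+(x)=\log\Big|\frac{\psi_v^+(M_ex)}{\psi^+_{v'}(x)}\Big|,\qquad r_e^-(x)=\log\Big|\frac{\psi^-_{v'}(M_e^{-1}x)}{\psi^-_v(x)}\Big|,$$
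defined at real points, extend holomorphically to neighbourhoods of $\overline{U^+_{v'}}$ and $\overline{U_v^-}$ respectively, again for small $\varepsilon$.

*Operators.* Let $H_v^\pm$ be the space of square-integrable holomorphic functions on $U_v^\pm$. Define $T_e^+:H_v^+\to H^+_{v'}$ and $T_e^-:H^-_{v'}\to H_v^-$ by
$$T_e^\pm h=e^{-sr_e^\pm}\cdot (h\circ M_e^{\pm1}).$$

We use the following standard facts [Ru, BJ]. A weighted composition operator between such spaces, whose map has relatively compact image, is trace class. For a self-map $\Phi$ of a connected bounded domain, with weight $q$, the trace is $q(x_0)/\det(1-\Phi'(x_0))$, where $x_0$ is the unique fixed point.

Therefore
$$L_s=\sum_eT_e^+\otimes(T_e^-)^t\quad\text{acting on}\quad\bigoplus_vH_v^+\otimes(H_v^-)^*$$
is an entire family of trace class operators.

Let $p$ be a closed path at $v$. The attracting point of $M_p$ attracts a dense subset of $\mathbb P(\mathbb C^d)$. By (3), this point lies in $U_v^+$, and its component is the only one that $M_p$ maps into itself. At this point the accumulated weight is $\lambda_1^{-s}$, and the derivative has eigenvalues $\lambda_i/\lambda_1$ for $i>1$. Likewise $M_p^{-1}$ contributes the weight $\lambda_d^{\,s}$ and the eigenvalues $\lambda_d/\lambda_i$ for $i<d$. Hence
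$$\operatorname{tr}L_s^n=\sum_{p\text{ closed},\ |p|=n}\omega(\gamma_p)e^{-s\ell_\rho(\gamma_p)}.$$
It follows that $D_\rho(s)=\det(1-L_s)$, which is entire and not identically zero.

The same domains and linear forms work for all representations near $\rho$, and $L_s$ varies continuously in trace norm. So $D_\rho$ depends continuously on $\rho$, locally uniformly in $s$. By Hurwitz's theorem, $\nu$ is locally bounded.

*The zero at $0$.* At $s=0$ all weights equal $1$. So $L_0$ preserves the subspace $V=\bigoplus_v1\otimes(H_v^-)^*$. Evaluating functionals on the constant function $1$ gives a surjection from $V$ to the space of functions on vertices. It intertwines $L_0$ with $A^t$. Since $(1-L_0)|_V$ is Fredholm of index zero,
$$\dim\ker(1-L_0)\ge\dim\operatorname{coker}\big((1-L_0)|_V\big)\ge\dim\operatorname{coker}(1-A^t)\ge2g-4.$$
The order of a zero of $\det(1-L_s)$ is at least the dimension of the kernel there. ∎

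*Proof of Proposition 4.1.* Summing over oriented primitive classes, put
$$E(s)=\sum_\gamma\sum_{k\ge1}\frac{\omega(\gamma^k)-1}{k}e^{-sk\ell_\rho(\gamma)}.$$
We have $\omega>1$. For all but finitely many pairs $(\gamma,k)$,
$$\omega(\gamma^k)-1\le2d\big(e^{-k\tau(\gamma)}+e^{-k\tau(\gamma^{-1})}\big).$$
Also $\ell_\rho(\gamma)\ge\tau(\gamma^{\pm1})$. By (H4), $E$ is holomorphic on $\operatorname{Re}s>0$, and
$$0\le E(s)\le4d\log(1/s)+O(1)\qquad(s\downarrow0).$$

For large $\operatorname{Re}s$ we have $\zeta_\rho e^{-E}=\prod_\gamma F_\gamma$. By Lemma 4.2, this differs from $D_\rho$ by at most $\kappa+8$ factors $F_\gamma^{\pm1}$. Each $F_\gamma$ is holomorphic and nonzero on $\operatorname{Re}s>0$, and is comparable to $s$ as $s\downarrow0$.

So $\zeta_\rho$ extends holomorphically to $\operatorname{Re}s>0$. With $b=4d+\kappa+8$,
$$\big|\log|\zeta_\rho(s)|-\nu(\rho)\log s\big|\le b\log(1/s)+O(1)\qquad(s\downarrow0).$$
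The constant $b$ depends only on $d$. If $\sigma$ is isospectral to $\rho$, then $\zeta_\sigma=\zeta_\rho$, and hence
$$2g'-4\le\nu(\sigma)\le\nu(\rho)+2b.$$
By Lemma 4.4, the right side is bounded on $K$. ∎

## 5. Proof of Theorem B

**Lemma 5.1.** *Let $\sigma\in X'$ have all lengths of nontrivial elements at least $\varepsilon>0$. If $\alpha,\beta\in\mathcal P(S')$ have length at most $T$, then their geometric intersection number is bounded in terms of $d,\varepsilon,T$. This includes the case $\alpha=\beta$.*

*Proof.* Choose $x$ on the axis of $\alpha$. Consider the lifts of $\beta$ that cross the segment $[x,\alpha x)$ transversally. They are the axes of distinct conjugates $\beta_1,\dots,\beta_r$ of $\beta$, and it suffices to bound $r$.

By (H5), $\delta(x,\beta_jx)\le3T$. So a product of $n$ of the elements $\beta_j^{\pm1}$ has Hilbert length at most $3Tn$. Its image in $\mathrm{SL}_d(\mathbb R)$ has spectral radius at most $e^{3Tn}$.

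Put $B_j=\sigma(\beta_j)$. By the Berger–Wang theorem [BW], the joint spectral radius of $\{B_j^{\pm1}\}$ is at most $e^{3T}$. Set $c=2e^{3T}$. Then $\|u\|=\sup c^{-n}|Pu|$, with the supremum over all products $P$ of $n\geq 0$ of these matrices, is a norm on $\mathbb R^d$. In the associated operator norm, $\|B_j^{\pm1}\|\le c$.

For $j\ne k$, the matrix $B_j^{-1}B_k$ has determinant one and Hilbert length at least $\varepsilon$. So its spectral radius is at least $e^{\varepsilon/d}$, and
$$\|B_k-B_j\|\ge c^{-1}\|B_j^{-1}B_k-1\|\ge\varepsilon/(dc).$$
Comparing volumes of balls in the space of matrices gives $r\le(1+2dc^2/\varepsilon)^{d^2}$. ∎

For an injection $\phi:\mathcal P(S)\to\mathcal P(S')$, put
$$Z_\phi=\{(\rho,\sigma)\in X\times X':\ \ell_\rho(\gamma)=\ell_\sigma(\phi\gamma)\text{ for all }\gamma\in\mathcal P(S)\}.$$
The ring of Nash functions on $X\times X'$ is Noetherian [BCR, §8.7]. So finitely many of these equations define $Z_\phi$. In particular, $Z_\phi$ is a closed analytic semialgebraic set, and *only countably many distinct sets $Z_\phi$ occur*.

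A pair is isospectral exactly when it lies in $Z_\phi$ for some bijection $\phi$. For such $\phi$, Theorem A shows that each nonempty fibre of either projection of $Z_\phi$ consists of one representation and its dual.

**Proposition 5.2.** *Fix $S'$ and a compact set $K\subset X$. There are finitely many bijections $\phi$ such that every isospectral pair $(\rho,\sigma)\in K\times X'$ lies in one of the sets $Z_\phi$, after a change of the marking of $\sigma$.*

*Proof.* List the sets $Z_\phi$ with $\phi$ bijective as $Z_1,Z_2,\dots$. Suppose the proposition fails. Then there are isospectral pairs $(\rho_i,\sigma_i)\in K\times X'$ that lie outside $Z_1\cup\dots\cup Z_i$ for every marking of $\sigma_i$. Choose bijections $\phi_i$ with $(\rho_i,\sigma_i)\in Z_{\phi_i}$, and list $\mathcal P(S)$ as $\gamma_1,\gamma_2,\dots$.

By (H2) and isospectrality, the lengths of all the $\sigma_i$ have a common positive lower bound. For each fixed $k$, the curves in the tuple
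$$(\phi_i\gamma_1,\dots,\phi_i\gamma_k)$$
have bounded $\sigma_i$-length. By Lemma 5.1, their intersection and self-intersection numbers are bounded independently of $i$.

Such tuples lie in finitely many orbits of the mapping class group. Indeed, in general position the curves form a graph of bounded size, and such a graph embeds in $S'$ in finitely many ways up to homeomorphism.

By a diagonal argument, we may assume that the orbit $O_k$ of this tuple is independent of $i\ge k$. Forgetting the last curve maps $O_{k+1}$ onto $O_k$. So we can define inductively an injection $\phi$ with $(\phi\gamma_1,\dots,\phi\gamma_k)\in O_k$ for every $k$. After changing the marking of $\sigma_i$, the maps $\phi_i$ and $\phi$ agree on $\gamma_1,\dots,\gamma_i$.

Finitely many equations define $Z_\phi$, so $(\rho_i,\sigma_i)\in Z_\phi$ for all large $i$. For such $i$, the injection $\phi$ sends the finite set of curves of each $\rho_i$-length into the set of curves of that $\sigma_i$-length. These sets have equal size, so $\phi$ is a bijection. Then $Z_\phi=Z_n$ for some $n$, which is a contradiction for large $i$. ∎

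*Proof of Theorem B.* Let $\rho$ range over a compact set. Proposition 4.1 leaves finitely many genera. For each genus, Proposition 5.2 leaves finitely many sets $Z_\phi$. Each of these contributes at most one equivalence class over a given $\rho$. ∎

## 6. Proof of Theorem C

**Proposition 6.1.** *Let $\phi:\mathcal P(S)\to\mathcal P(S')$ be a bijection. If the projection of $Z_\phi$ to $X$ has nonempty interior, then $\rho$ and $\sigma$ are equivalent for every $(\rho,\sigma)\in Z_\phi$.*

This implies Theorem C. Let $\mathcal E$ be the closure of the set of $\rho$ that have an inequivalent isospectral partner. Over a compact neighbourhood in $X$, Propositions 4.1 and 5.2 account for all isospectral pairs by finitely many sets $Z_\phi$. By Proposition 6.1, those containing an inequivalent pair project to semialgebraic sets of dimension less than $m$. Taking closures does not increase this dimension.

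To prove the proposition we need a lemma on the free group $F=\langle a,b\rangle$. Let $J$ be the automorphism of $F$ that inverts both generators. Call
$$w=a^{m_1}b^{n_1}\cdots a^{m_k}b^{n_k}\qquad(k\geq1)$$
*sparse* if $m_i>\sum_{l<i}m_l$ and $n_i>\sum_{l<i}n_l$ for every $i$. In particular all exponents are positive.

**Lemma 6.2.**

(a) *If $w$ is sparse and $w'\in F$ has the same trace as $w$ in every representation into $\mathrm{SL}_2(\mathbb C)$, then $w'$ is conjugate to $w^{\pm1}$ or to $J(w)^{\pm1}$.*

(b) *Under any homomorphism from $F$ to a linear algebraic group, the images of the sparse words are Zariski dense in the image of $F$.*

*Proof.* (a) Horowitz [Ho, Lemma 6.1] proved that trace-equivalent cyclically reduced words have the same syllables, up to order and signs of exponents. So we may assume that $w'$ is an alternating cyclic arrangement of the syllables $a^{s_im_i}$ and $b^{t_ln_l}$, with $s_i,t_l\in\{\pm1\}$.

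Send $a$ to $\operatorname{diag}(x,x^{-1})$. Send $b$ to the conjugate of $\operatorname{diag}(y,y^{-1})$ by the rotation through an angle $\theta$. Expand each syllable in its two spectral projections. By sparseness, the monomials
$$x^{\sum\epsilon_im_i}\,y^{\sum\eta_ln_l},\qquad\epsilon_i,\eta_l\in\{\pm1\},$$
are distinct.

The coefficient of such a monomial in $\operatorname{tr}w'$ is a product over the $2k$ junctions $(i,l)$ between adjacent syllables. The factor is $\pm\cos\theta$ if $s_i\epsilon_i=t_l\eta_l$, and $\pm\sin\theta$ otherwise. So the coefficient vanishes at $\theta=0$ to order
$$k-\tfrac12\sum_{\text{junctions }(i,l)}s_it_l\,\epsilon_i\eta_l.$$

This function of $(\epsilon,\eta)$ is the same for $w$ and $w'$. The functions $\epsilon_i\eta_l$ are linearly independent, so the two words have the same junctions, and $s_it_l=1$ at each. Thus all the signs are equal, and the cyclic order is preserved or reversed. These four cases give the four listed words.

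(b) For any element $A$ of a linear algebraic group and any $N$, the set $\{A^n:n\ge N\}$ is Zariski dense in $\langle A\rangle$. Suppose a regular function vanishes on the images of all sparse words. Apply this observation successively to $n_k,m_k,n_{k-1},\dots,m_1$. It shows that the function vanishes for arbitrary integer exponents, hence on the image of $F$. ∎

*Proof of Proposition 6.1.* Write $Z=Z_\phi$, and let $\pi:Z\to X$ be the projection.

**Step 1: $\pi$ is surjective.** The idea comes from Borel's proof that injective real algebraic self-maps are surjective [Bo].

First, $\pi$ is proper. If $\rho$ stays in a compact set, the $\sigma$-length of each curve is bounded, because $\phi$ is onto. Each trace of $\sigma$ is then bounded, so $\sigma$ stays in a compact set by (H1).

Let $U\subset X$ and $U'\subset X'$ be the complements of the self-dual loci. By (H3), $U$ is connected and dense. By (2), $\pi^{-1}(U)=Z\cap(U\times U')$. Duality acts freely on $U'$, so
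$$W=\pi^{-1}(U)/(\sigma\sim\sigma^*)$$
is a closed real analytic subset of the manifold $U\times(U'/{*})$. The induced map $\bar\pi:W\to U$ is proper and injective. Since $\pi$ is semialgebraic with finite fibres and its image has interior, $\dim W=m$.

By Borel–Haefliger [BH], a real analytic space of dimension $m$ has a fundamental class in Borel–Moore homology with $\mathbb Z/2$ coefficients. This class restricts to the generator near every regular point of dimension $m$.

Take a ball $O\subset W$ about such a point. Its image is open by invariance of domain, and $\bar\pi^{-1}(\bar\pi(O))=O$. So $\bar\pi_*[W]$ restricts nontrivially to $\bar\pi(O)$. It is therefore the generator of $H_m^{BM}(U;\mathbb Z/2)=\mathbb Z/2$.

This generator restricts nontrivially to every nonempty open set. But $\bar\pi_*[W]$ restricts to zero on the open set $U\setminus\bar\pi(W)$. Hence $U\subset\pi(Z)$. Since $\pi(Z)$ is closed, it equals $X$.

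**Step 2: the Fuchsian locus.** By Step 1, each Fuchsian $\rho$ has a partner $\sigma$ with $(\rho,\sigma)\in Z$. By (H4), $\sigma$ is Fuchsian too. Hilbert lengths of Fuchsian representations are $d-1$ times hyperbolic lengths, so the underlying hyperbolic surfaces have the same length spectrum. By Huber's theorem [Bu, Chapter 9] they have the same genus. We may therefore take $S'=S$.

By Wolpert's theorem [Wo], for $\rho$ outside a proper analytic subset of Teichmüller space, $\sigma$ is the image of $\rho$ under a mapping class. By Baire's theorem, one mapping class works on a set with interior. Change the marking of $S'$ by this class. By analyticity on Teichmüller space,
$$\gamma\text{ and }\phi\gamma\text{ have equal length in every hyperbolic metric on }S. \tag{4}$$
Extend $\phi$ to nonprimitive curves by $\phi(\gamma^k)=(\phi\gamma)^k$.

**Step 3: generic pairs.** Call $\rho\in X$ *generic* if the following hold for every embedded one-holed torus $Y\subset S$ and every basis $a,b$ of $\pi_1Y$:

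1. The operators $\operatorname{Ad}\rho(a)$ and $\operatorname{Ad}\rho(b)$ generate the algebra $\operatorname{End}(\mathfrak{sl}_d)$.
2. For each of $\rho(a)$ and $\rho([a,b])$, the ratios $\lambda_i/\lambda_l$ with $i\neq l$ are pairwise distinct.

Condition 1 implies that the infinite group $\rho(\pi_1Y)$ is Zariski dense. Condition 2 implies that neither $\rho(a)$ nor $\rho([a,b])$ is conjugate to its inverse, since $\lambda_1/\lambda_2\ne\lambda_{d-1}/\lambda_d$.

For fixed $a,b$, these are nonempty Zariski open conditions on $(\rho(a),\rho(b))$. Near a Fuchsian representation this pair can be perturbed arbitrarily. Indeed, the images of the generators of a second handle have trivial centralizer. So the commutator map is a submersion there, and that handle can absorb the change in the surface relation.

It follows that the nongeneric representations lie in countably many proper analytic semialgebraic subsets of $X$. Both projections of $Z\subset X\times X$ have finite fibres, and $\pi$ is onto. Hence, for a dense set of $\rho$, there is a pair $(\rho,\sigma)\in Z$ with both members generic. Fix such a pair.

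**Step 4: one-holed tori.** We claim that for every $Y$, with $F=\pi_1Y=\langle a,b\rangle$,
$$\sigma|_F\text{ is conjugate to one of }\ \rho|_F,\quad\rho^*|_F,\quad\rho|_F\circ J,\quad\rho^*|_F\circ J. \tag{5}$$

Let $w\in F$ be sparse. Curves of equal length in all hyperbolic metrics have equal intersection numbers with all simple closed curves [Le]. The curve $w$ is disjoint from $\partial Y$ and has nonzero algebraic intersection with $a$. By (4), the curve $\phi w$ is disjoint from $\partial Y$ and meets $a$. So it is represented by some $w'\in F$.

Every hyperbolic metric on $Y$ with geodesic boundary extends to $S$. The corresponding triples $(\operatorname{tr}a,\operatorname{tr}b,\operatorname{tr}ab)$ fill an open subset of $\mathbb R^3$. Thus (4) gives $\operatorname{tr}w'=\pm\operatorname{tr}w$ identically on $\mathrm{SL}_2(\mathbb C)^2$. Evaluation at the trivial representation shows that the sign is $+$.

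By Lemma 6.2(a), $\ell_\rho(w)$ equals $\ell_\sigma(w)$ or $\ell_\sigma(Jw)$. Hence
$$R(\rho(w),\sigma(w))\cdot R(\rho(w),\sigma(Jw))=0$$
for all sparse $w$. By Lemma 6.2(b), applied to $(\rho,\sigma,\sigma\circ J)$, this holds for all $w\in F$. All three representations of $F$ are Zariski dense, so Lemma 2.1 gives (5).

By (5) and condition 2, each nonseparating simple curve $\alpha$ has a unique sign $\epsilon(\alpha)$ such that $\sigma(\alpha)$ is conjugate to $\rho(\alpha)^{\epsilon(\alpha)}$. Also by (5), curves meeting once have the same sign. Any two nonseparating simple curves are joined by a chain in which consecutive curves meet once [FM, Chapter 4]. So $\epsilon$ is constant.

**Step 5: genus at least three.** After dualizing $\sigma$ if necessary, $\epsilon=+1$. Then (H6) gives $\sigma=\rho$.

**Step 6: genus two.** Cut $S$ along a separating simple curve $c$ into one-holed tori with fundamental groups $F_1,F_2$, based at a point of $c$.

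The hyperelliptic involution $\iota$ acts trivially on Teichmüller space and induces $J$ on $F_1$, up to conjugacy. Replacing $(\sigma,\phi)$ by $(\sigma\circ\iota,\iota\circ\phi)$ preserves (4) and genericity, so Step 4 still applies. Using this replacement, duality and conjugation, we may assume by (5) that $\sigma=\rho$ on $F_1$. Then $\epsilon=+1$.

Now apply (5) to $F_2$. The two cases involving $\rho^*$ are excluded, because $\sigma(c)=\rho(c)$ is not conjugate to its inverse and $J$ preserves the conjugacy class of $c$. The case $\rho\circ J$ is excluded because $\epsilon=+1$. So $\sigma=z\rho z^{-1}$ on $F_2$, for some $z$ centralizing $\rho(c)$. In an eigenbasis of $\rho(c)$, write $\rho(c)=\operatorname{diag}(c_i)$ and $z=\operatorname{diag}(z_i)$.

Choose nonseparating simple loops $x\in F_1$ and $y\in F_2$, oriented so that $xy$ is simple. The curves $c^kxc^{-k}y$ are images of $xy$ under Dehn twists, so they are simple and nonseparating. Their images under $\rho$ and $\sigma$ are therefore conjugate.

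Let $(x_{il})$ and $(y_{il})$ be determinant-one lifts of $\rho(x)$ and $\rho(y)$. Comparing traces, there is a sign $t$ such that
$$\sum_{i,l}x_{il}\,y_{li}\Big(\frac{z_l}{z_i}-t\Big)\Big(\frac{c_i}{c_l}\Big)^k=0$$
for infinitely many $k\geq0$.

The axes of $c$ and $xcx^{-1}$ are distinct and disjoint, so every $x_{il}$ is nonzero by (H6). The same holds for every $y_{il}$. By condition 2, the ratios $c_i/c_l$ with $i\ne l$ are distinct positive numbers different from $1$. Hence $z_l/z_i=t$ whenever $i\neq l$. Taking three distinct indices gives $t^2=t$. So $z$ is scalar, and $\sigma=\rho$.

**Conclusion.** Let $\iota$ be the identity if $g\geq3$. Undoing the normalizations of Steps 5 and 6, we have shown that $(\rho,\rho)\in Z$ or $(\rho,\rho\circ\iota)\in Z$ for a dense set of $\rho$. Since $Z$ is closed, this holds for every $\rho\in X$. Each fibre of $\pi$ consists of one representation and its dual, so every pair in $Z$ is equivalent. ∎
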